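\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Existence and almost Lipschitz regularity of solutions\\ to the one-dimensional Hughes model with general costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hughes' model for the evacuation of a corridor, the density $\rho$ solves $\rho_t+(\sign(x-\xi(t))f(\rho))_x=0$, and the turning curve $\xi$ balances the costs $\int c(\rho)\,dx$ of the two exits. We show that every continuous curve $\xi$ determines a unique density. We then prove global existence of entropy solutions for every continuous cost. For Hughes' singular cost $1/v$, this covers all data with finite travel time. For every Lipschitz cost and every solution, the turning curve and the $L^1$-valued density are H\"older continuous of every order less than one at positive times, and up to $t=0$ for $BV$ data. No convexity or smallness is assumed. Finally, we prove that the time-splitting scheme, the viscous model and the regularized model of Di Francesco, Markowich, Pietschmann and Wolfram converge, along subsequences, to such solutions.
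\end{abstract}

\section{Introduction}

\subsection{The Hughes model and its regularizations}

In the model of Hughes \cite{Hughes}, pedestrians walk with speed $v(\rho)$ towards the exit that is cheapest given the current density $\rho$. Set $f(\rho)=\rho v(\rho)$. In the corridor $(-1,1)$, with an exit at each end, the model reads
\begin{equation}\label{eq:eik}
\rho_t-\bigl(f(\rho)\sign\phi_x\bigr)_x=0,\qquad |\phi_x|=c(\rho),\qquad \phi(t,\pm1)=0 .
\end{equation}
The standard example is $v(\rho)=1-\rho$ and $c=1/v$, for which $\phi$ is a travel time. The potential $\phi(t,\cdot)$ has a single maximum point $\xi(t)$, and \eqref{eq:eik} becomes \cite{EGR}
\begin{subequations}\label{eq:H}
\begin{gather}
\rho_t+\bigl(\sign(x-\xi(t))f(\rho)\bigr)_x=0,\qquad \rho(0,\cdot)=\rho_0,\label{eq:CL}\\
\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^{1}c(\rho(t,x))\,dx.\label{eq:bal}
\end{gather}
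\end{subequations}
Following \cite{ARS,AG}, we model open exits by posing \eqref{eq:CL} on the whole line. We fix $T>0$ and assume
\begin{gather}
f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad f''\le-\kappa<0,\qquad |f'|\le1,\label{eq:f}\\
\rho_0\in L^\infty(\R;[0,1]),\qquad \rho_0=0\ \text{ outside }[-1,1].\label{eq:rho0}
\end{gather}
The condition $|f'|\le 1$ only fixes the unit of time. We write $M=\|\rho_0\|_\infty$.

We now review the literature; see \cite{Survey} for a fuller account. Di Francesco, Markowich, Pietschmann and Wolfram \cite{DMPW} proved well-posedness after adding a viscous term to the eikonal equation. For \eqref{eq:H} itself, the solutions of \cite{AGR,DFRR} are built from data for which nobody crosses the turning curve. Arbitrary data were treated by Andreianov, Rosini and Stivaletta \cite{ARS} and by Andreianov and Girard \cite{AG}, for affine costs. In that case $\xi$ is Lipschitz, and both proofs depend on this.

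The most general existence result known to us is due to Storbugt \cite{Sto}. It gives weak solutions with $\xi\in BV\cap C^0$ when $c$ is the sum of a convex and a concave function. As pointed out in \cite{AFRS}, it was left open whether such a curve even determines the density.

Three questions are raised in \cite{AG}.
\begin{enumerate}
\item Is \eqref{eq:CL} well posed when $\xi$ is less regular than $W^{1,1}$?
\item Does \eqref{eq:H} have a solution for a general Lipschitz cost?
\item For such a cost, can one control the modulus of continuity of $t\mapsto\rho(t)\in L^1$, and thereby bound the speed of $\xi$?
\end{enumerate}
We answer the first two affirmatively, in greater generality. We answer the third up to an arbitrarily small loss in the exponent.

\subsection{Framework and general results}

We write $b_\xi(t,x)=\sign(x-\xi(t))$, and $\|\cdot\|_1$ for the norm of $L^1(\R)$. For $\eta\in C^2([0,1])$ we set $q_\eta(\rho)=\int_0^\rho\eta'f'$. We denote by $\E$ the set of convex $\eta\in C^2([0,1])$ with $\eta(0)=\eta'(0)=0$. The following is the notion of solution of \cite{AG}, with the Lipschitz assumption on $\xi$ removed.

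\begin{definition}\label{def:adm}
Let $\xi\in C([0,T])$. A function $\rho\in C([0,T];L^1(\R;[0,1]))$ is an \emph{admissible solution} of \eqref{eq:CL} if it is a weak solution with $\rho(0)=\rho_0$, and a Kruzhkov entropy solution in each of the open sets $\{x<\xi(t)\}$ and $\{x>\xi(t)\}$. Its \emph{potential} is $u(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$.
\end{definition}

\begin{theorem}\label{th:solver}
For every $\xi\in C([0,T])$, problem \eqref{eq:CL} has exactly one admissible solution $\rho=\mathcal S(\xi)$. It satisfies $0\le\rho\le M$ and
\begin{equation}\label{eq:ent}
\partial_t\eta(\rho)+\partial_x\bigl(b_\xi\,q_\eta(\rho)\bigr)\le0\quad\text{in }\mathcal D'((0,T)\times\R),\qquad\eta\in\E .
\end{equation}
The map $\mathcal S:C([0,T])\to C([0,T];L^1(\R))$ is continuous. The potentials of two solutions, possibly with different data, satisfy
\begin{equation}\label{eq:stab}
\|u-\hat u\|_\infty\le\|u(0)-\hat u(0)\|_\infty+\|\xi-\hat\xi\|_\infty .
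\end{equation}
\end{theorem}

\begin{remark}
Letting $\eta$ tend to $(\cdot-k)_+$ in \eqref{eq:ent} and using the weak formulation, we recover the entropy inequality of \cite{EGR}, with its interface term $2f(k)\delta_{\xi(t)}$. So our solutions are entropy solutions in that sense too.
\end{remark}

Near a rough curve we have no bound on the total variation. We use instead the $K$-functional of the pair $(L^1,BV)$ from interpolation theory:
\[
K(h,\rho)=\inf\bigl\{\|\rho-g\|_1+h\TV(g)\ :\ g\in L^1\cap BV(\R;[0,1])\bigr\},\qquad h>0 .
\]
The next estimate does not depend on the curve at all.

\begin{proposition}\label{pr:K}
Every admissible solution satisfies, for $0\le s<t\le T$ and $h>0$,
\begin{equation}\label{eq:K}
K(h,\rho(t))\le K(h,\rho(s))+(t-s),\qquad
\|\rho(t)-\rho(s)\|_1\le2K(t-s,\rho(s))+(t-s).
\end{equation}
\end{proposition}

We turn to the coupled problem. We assume that $c:[0,1]\to[1,+\infty]$ is continuous and that one of the following holds:
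\begin{equation}\label{eq:c}
\begin{aligned}
&\text{(i) $c$ is finite on $[0,M]$;}\\
&\text{(ii) $c$ is convex and nondecreasing, and }\textstyle\int_{-1}^1c(\rho_0)\,dx<\infty .
\end{aligned}
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:H} is a pair $(\rho,\xi)$ such that $\xi\in C([0,T];(-1,1))$, $\rho=\mathcal S(\xi)$, and \eqref{eq:bal} holds for all $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{th:exist}
Under \eqref{eq:f}, \eqref{eq:rho0} and \eqref{eq:c}, problem \eqref{eq:H} has a solution.
\end{theorem}

For $c=1/(1-\rho)$, case (ii) lets the density approach the jam value $1$. It asks only that the initial travel times be finite. Our main result is the following regularity theorem.

\begin{theorem}\label{th:reg}
Let $c$ be Lipschitz on $[0,M]$, and set $\Gamma(t)=\min\{1/t,\,1+\TV(\rho_0)\}$, where $\TV(\rho_0)$ may be infinite. For every $\eps\in(0,1)$ there is a constant $C$, depending only on $\eps$, $\kappa$, $T$ and the Lipschitz constant of $c$, such that every solution of \eqref{eq:H} satisfies
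\begin{equation}\label{eq:reg}
|\xi(t+h)-\xi(t)|+\|\rho(t+h)-\rho(t)\|_1+\|\rho(t,\cdot+h)-\rho(t)\|_1\le C\,\Gamma(t)\,t^{\eps}h^{1-\eps}
\end{equation}
for $0<h\le t\le T-h$. If $\rho_0\in BV$, then $\xi\in C^{1-\eps}([0,T])$ and $\rho\in C^{1-\eps}([0,T];L^1(\R))$.
\end{theorem}

The spatial estimate in \eqref{eq:reg} holds across the turning curve. The theorem covers the cost $1/(1-\rho)$ for every $M<1$.

\begin{remark}
We do not reach the endpoint $\eps=0$, and we make no claim of uniqueness for the coupled problem \eqref{eq:H}.
\end{remark}

\subsection{Applications}

Theorem~\ref{th:exist} comes from a compactness result for approximate solutions (Proposition~\ref{pr:comp}). We apply it to three approximations.

First, in the \emph{time-splitting scheme}, one computes $\xi$ from \eqref{eq:bal} at the times $jT/n$. One then solves \eqref{eq:CL} with this value frozen until the next such time.

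Second, the \emph{viscous model} keeps \eqref{eq:bal} and replaces \eqref{eq:CL} by
\begin{equation}\label{eq:visc}
\rho_t+\bigl(b_\xi f(\rho)\bigr)_x=\nu\rho_{xx}\ \text{ in }(-1,1),\qquad\rho(t,\pm1)=0 .
\end{equation}

Third, the \emph{regularized model} of \cite{DMPW} is
\begin{equation}\label{eq:DMPW}
\rho_t-\bigl(\rho(1-\rho)^2\phi_x\bigr)_x=0,\qquad-\alpha\phi_{xx}+\phi_x^2=\frac1{(1-\rho+\beta)^2}\quad\text{in }(-1,1).
\end{equation}
Here $\phi(t,\pm1)=0$, and $\rho(t,\pm1)=0$ in the sense of \cite{BLN}. For this model, $\xi(t)$ denotes the maximum point of $\phi(t,\cdot)$.

\begin{theorem}\label{th:lim}
Let $(\rho_n,\xi_n)$, with initial datum $\rho_0$, be one of the following sequences.
\begin{enumerate}
\item[(a)] The time-splitting approximations, under \eqref{eq:c}.
\item[(b)] Weak solutions $\rho_n\in L^2(0,T;H^1_0(-1,1))$ of \eqref{eq:visc}, \eqref{eq:bal}, with values in $[0,1]$ and $\nu=\nu_n\downarrow0$, under \eqref{eq:c}.
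\item[(c)] The entropy solutions of \eqref{eq:DMPW} with $\alpha=\alpha_n\downarrow0$ and $\beta=\beta_n\downarrow0$. Here $\rho_0\in BV$, $M<1$, $f(\rho)=\rho(1-\rho)$ and $c(\rho)=1/(1-\rho)$.
\end{enumerate}
Then a subsequence converges in $L^1((0,T)\times(-1,1))\times L^1(0,T)$ to a solution of \eqref{eq:H}.
\end{theorem}

In (c) no relation between $\alpha_n$ and $\beta_n$ is needed. To our knowledge, the limits (b) and (c) had not been established before.

\subsection{Outline}

Section~\ref{s:solver} treats \eqref{eq:CL} for a given curve. Section~\ref{s:reg} contains the proof of Theorem~\ref{th:reg}. The compactness result is proved in Section~\ref{s:comp}. In Section~\ref{s:ex} we apply it to obtain Theorems~\ref{th:exist} and~\ref{th:lim}.

\section{The density for a given turning curve}\label{s:solver}

Let $S_t^\pm$ be the Kruzhkov semigroups of $\rho_t\pm f(\rho)_x=0$. We use their classical properties \cite{Daf}: the maximum principle, Kato's inequality, propagation at speed at most $1$, and
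\[
\TV(S^\pm_tg)\le\TV(g),\qquad\|S^\pm_tg-g\|_1\le t\TV(g),\qquad\mp\partial_xS^\pm_tg\le\frac1{\kappa t}.
\]
The last bound is Oleinik's inequality.

For $0<r\le t$, let $J(r,t)$ be the closed $2r$-neighbourhood of the convex hull of $\xi([t-r,t])$. The backward cone of height $r$ from a point outside $J(r,t)$ does not meet the curve. Hence
\begin{equation}\label{eq:Ol}
\TV(\rho(t);I)\le1+\frac{2|I|}{\kappa r}\qquad\text{for every interval $I$ disjoint from }J(r,t).
\end{equation}

We also use three facts on Lipschitz solutions of $u_t\pm f(u_x)=0$.
\begin{itemize}
\item The potential of an entropy solution is a viscosity solution \cite{KR}. By finite speed of propagation, this is a local statement.
\item For a convex Hamiltonian, an a.e.\ subsolution is a viscosity subsolution. For a concave one, the same holds for supersolutions \cite{BCD}.
\item The comparison principle holds for the Cauchy--Dirichlet problem on a half-line \cite{BCD}.
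\end{itemize}

We start with \emph{step curves}, that is, piecewise constant functions $\xi$ with finitely many jumps. On a time interval $[s,s']$ where $\xi\equiv x_0$, we define the \emph{step solution} by
\[
\rho(t)=S^+_{t-s}\bigl(\rho(s)\one_{x>x_0}\bigr)+S^-_{t-s}\bigl(\rho(s)\one_{x<x_0}\bigr).
\]
The potential of the first term is nonnegative, nonincreasing in time, and initially zero on $\{x\le x_0\}$. So the first term vanishes on $\{x<x_0\}$. Symmetrically, the second vanishes on $\{x>x_0\}$.

Adding the equations and entropy inequalities of the two terms, we see that $\rho$ is a weak solution of \eqref{eq:CL} satisfying \eqref{eq:ent}. Moreover $0\le\rho\le M$, $\rho(t)$ is supported in $[-1-t,1+t]$, and $u(\cdot,x_0)$ is constant on $[s,s']$.

\begin{lemma}\label{le:K}
Step solutions satisfy \eqref{eq:K}.
\end{lemma}

\begin{proof}
Fix $g$ as in the definition of $K$. We let $g$ evolve by a nonconservative rule that creates no variation. Suppose first that $\xi\equiv x_0$ on $[s,t]$. Let $g^+$ equal $g$ on $\{x>x_0\}$ and $g(x_0+)$ on $\{x<x_0\}$. Define $g^-$ symmetrically, and put
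\[
\tilde g=\one_{x>x_0}S^+_{t-s}g^++\one_{x<x_0}S^-_{t-s}g^- .
\]
The function $S^+_{t-s}g^+$ equals $g(x_0+)$ near $-\infty$. Therefore
\[
\TV(\tilde g;(x_0,\infty))+|\tilde g(x_0+)-g(x_0+)|\le\TV(S^+_{t-s}g^+)\le\TV(g;(x_0,\infty)).
\]
The same holds on the left. Adding the two bounds and the jump of $g$ at $x_0$, we get $\TV(\tilde g)\le\TV(g)$. We also have $\|\tilde g-g\|_1\le(t-s)\TV(g)$.

On each half-line, $\rho$ and the evolution of $g$ solve the same conservation law. The flux in Kato's inequality at $x_0$ is at most $\max f\le1/2$. Hence
\[
\|\rho(t)-\tilde g\|_1\le\|\rho(s)-g\|_1+(t-s).
\]
These three estimates can be chained over successive steps. So for arbitrary $s<t$ there is a function $\tilde g$ satisfying all three. The first inequality in \eqref{eq:K} follows at once. The second follows from $\rho(t)-\rho(s)=(\rho(t)-\tilde g)+(\tilde g-g)+(g-\rho(s))$.
\end{proof}

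\begin{lemma}\label{le:comp}
Let $u$ be the potential of an admissible solution with curve $\xi$. Let $\bar u$ be the potential of a step solution with curve $\bar\xi$, and let $a\in\R$.
\begin{enumerate}
\item[(i)] If $\inf(\bar\xi-\xi)>0$ and $u(0)\le\bar u(0)+a$, then $u\le\bar u+a$.
\item[(ii)] If $\inf(\xi-\bar\xi)>0$ and $\bar u(0)\le u(0)+a$, then $\bar u\le u+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ is Lipschitz and $u_t=-b_\xi f(u_x)$ a.e. We prove (i) on an interval $[s,s']$ where $\bar\xi\equiv x_0$, assuming $u(s)\le\bar u(s)+a$.

Near the line $x=x_0$ we have $u_t\le0$, whereas $\bar u(\cdot,x_0)$ is constant. So $u\le\bar u+a$ on this line. On $\{x>x_0\}$, both potentials are viscosity solutions of $w_t+f(w_x)=0$. On $\{x<x_0\}$, $\bar u$ is a viscosity solution of $w_t-f(w_x)=0$.

Since $f\ge0$, we have $u_t-f(u_x)\le0$ a.e.\ on both sides of $\xi$. As $-f$ is convex, $u$ is a viscosity subsolution of this equation, however rough $\xi$ may be. Comparison on the two half-lines gives (i) on $[s,s']$, and we conclude by induction over the steps. The proof of (ii) is symmetric.
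\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:solver} and Proposition~\ref{pr:K}]
We first prove \eqref{eq:stab}, which implies uniqueness. Let $\delta>0$. Choose a step curve with $\xi+\delta\le\bar\xi\le\xi+2\delta$, and let $\bar u$ be the corresponding potential with $\bar u(0)=u(0)$. By Lemma~\ref{le:comp}(i), $u\le\bar u$.

Set $d=\|\xi-\hat\xi\|_\infty+3\delta$. The function $\hat u(t,x-d)$ is the potential of an admissible solution with curve $\hat\xi+d\ge\bar\xi+\delta$. Since $0\le\hat u_x\le1$, Lemma~\ref{le:comp}(ii) gives
\[
\bar u(t,x)\le\hat u(t,x-d)+d+\|u(0)-\hat u(0)\|_\infty\le\hat u(t,x)+d+\|u(0)-\hat u(0)\|_\infty .
\]
Letting $\delta\to0$ and exchanging the two solutions yields \eqref{eq:stab}.

For existence, take step curves $\xi_n\to\xi$ uniformly, with step solutions $\rho_n$. Fix $t>0$. The interval $J(r,t)$ associated with $\xi_n$ is short when $r$ is small and $n$ is large. By \eqref{eq:Ol}, the sequence $(\rho_n(t))$ is therefore relatively compact in $L^1$.

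It follows that $\sup_nK(h,\rho_n(t))\to0$ as $h\to0$, for each $t\in[0,T]$. Apply this at the points of a fine partition of $[0,T]$ and use the first inequality in \eqref{eq:K}. We find that the convergence is uniform in $t$. The second inequality in \eqref{eq:K} then gives equicontinuity in time.

Thus a subsequence converges in $C([0,T];L^1)$. The weak formulation, the bounds, \eqref{eq:ent} and \eqref{eq:K} all pass to the limit, and the limit is admissible. The same compactness argument now applies to continuous curves $\xi_n\to\xi$. Together with uniqueness, it proves that $\mathcal S$ is continuous.
\end{proof}

We record a consequence of \eqref{eq:ent}. Set $E(t)=\frac12\int_\R\rho(t)^2\,dx$, which is nonincreasing.

\begin{lemma}\label{le:bal}
Let $\rho$ be an admissible or a step solution. For $\eta\in C^2([0,1])$, any bounded interval $I$, and $s<t$,
\[
\Bigl|\int_I\eta(\rho(t))-\eta(\rho(s))\,dx\Bigr|\le2\|\eta'\|_\infty(t-s)+\|\eta''\|_\infty\bigl(E(s)-E(t)\bigr).
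\]
\end{lemma}

\begin{proof}
Let $-m_\eta$ be the left-hand side of \eqref{eq:ent}, and let $m$ correspond to $\eta=\rho^2/2$. Then $m\ge0$ and $m([s,t]\times\R)=E(s)-E(t)$. The distribution $m_\eta$ vanishes for affine $\eta$, and $\|\eta''\|_\infty\rho^2/2\pm\eta$ are convex. So $|m_\eta|\le\|\eta''\|_\infty m$. It remains to integrate over $[s,t]\times I$ and use $|q_\eta|\le\|\eta'\|_\infty$.
\end{proof}

\section{Proof of the main result}\label{s:reg}

For a density $w$ with $c(w)\in L^1(-1,1)$, define
\[
\Phi[w](x)=\int_{-1}^xc(w)-\int_x^1c(w),\qquad x\in[-1,1].
\]
Since $\partial_x\Phi[w]\ge2$, this function has a unique zero $\I(w)\in(-1,1)$. Condition \eqref{eq:bal} says that $\xi(t)=\I(\rho(t))$. For two densities,
\begin{equation}\label{eq:I}
2|\I(w')-\I(w)|\le\bigl|\Phi[w'](\I(w))-\Phi[w](\I(w))\bigr|\le\int_{-1}^1|c(w')-c(w)| .
\end{equation}

Estimates \eqref{eq:Ol}, \eqref{eq:K} and \eqref{eq:I} form a loop: the curve controls the density, which controls the curve. The loop has a large constant, so it cannot be closed at a single scale. Lemma~\ref{le:bal} provides a gain. On average in time, the displacement of the curve at a small scale is controlled by the regularity of $\rho$ at much larger scales. Proposition~\ref{pr:K} then turns the averaged bound into a pointwise one.

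\begin{proof}[Proof of Theorem~\ref{th:reg}]
Constants $C$ depend only on the quantities listed in the theorem. Set
\[
\omega(h,t)=K(h,\rho(t))+h,\qquad\ell(r,t)=|J(r,t)| .
\]

\emph{Step 1: basic estimates.} By \eqref{eq:K} and \eqref{eq:I}, for $t\le t'\le t+h$,
\begin{equation}\label{eq:inc}
|\xi(t')-\xi(t)|+\|\rho(t')-\rho(t)\|_1+E(t)-E(t')\le C\omega(h,t).
\end{equation}
In particular,
\begin{equation}\label{eq:ell}
4r\le\ell(r,t)\le C\omega(r,t-r).
\end{equation}
Also $\|\rho(t,\cdot+h)-\rho(t)\|_1\le2\omega(h,t)$. So \eqref{eq:reg} will follow from
\begin{equation}\label{eq:goal}
\omega(h,t)\le C\,\Gamma(t)\,h\,(t/h)^\eps,\qquad0<h\le t\le T .
\end{equation}
If $\rho_0\in BV$ and $h\ge t$, then $\omega(h,t)\le h(\TV(\rho_0)+2)$ by \eqref{eq:K}. Together with \eqref{eq:goal}, this gives the last claim of the theorem.

Note that $\Gamma\ge1/C$ on $(0,T]$ and that $\Gamma(t/4)\le4\Gamma(t)$. Since $K(t,\rho_0)\le\min\{2,t\TV(\rho_0)\}$, we have
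\begin{equation}\label{eq:triv}
\omega(h,t)\le\omega(t,t)\le\omega(t,0)+t\le Ct\,\Gamma(t)\qquad\text{for }h\le t .
\end{equation}
By \eqref{eq:Ol}, for $2r\le t$,
\begin{equation}\label{eq:ring}
\TV\bigl(\rho(t);J(2r,t)\setminus J(r,t)\bigr)\le C\,\ell(2r,t)/r .
\end{equation}
When we add such estimates, the jumps at the endpoints of the intervals are absorbed, because $\ell(2r,t)\ge8r$.

We claim that
\begin{equation}\label{eq:out}
\TV\bigl(\rho(t);\R\setminus J(t/8,t)\bigr)\le C\,\Gamma(t).
\end{equation}
The bound $C/t$ follows from \eqref{eq:Ol}, since the support is bounded. Suppose $\rho_0\in BV$. Outside $J(t,t)$, $\rho(t)$ coincides with $S_t^\pm\rho_0$, so its variation there is at most $2\TV(\rho_0)$. On $J(t,t)\setminus J(t/8,t)$, its variation is at most $C\ell(t,t)/t\le C\Gamma(t)$, by \eqref{eq:Ol}, \eqref{eq:ell} and \eqref{eq:triv}. This proves \eqref{eq:out}.

\emph{Step 2: the quantity to be absorbed.} Fix $\theta\in(0,1)$. Let $B\ge1$ be the smallest constant such that
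\[
\omega(h,t)\le B\,\Gamma(t)\,h\,(t/h)^\eps\qquad\text{for all }0<t\le T,\quad\theta t\le h\le t .
\]
It is finite by \eqref{eq:triv}. We shall bound it independently of $\theta$.

Let $N$ be a large power of $2$, to be chosen below, and let $L=N^{\eps/2}$. The constants $C$ do not depend on $\theta$, $B$ or $N$. Fix $(h,t)$ with $\theta t\le h\le t$, and put
\[
\tau=Nh,\qquad F(r)=\Gamma(t)(t/r)^\eps .
\]
If $t\le16N^2h$, then \eqref{eq:triv} gives
\begin{equation}\label{eq:case1}
\omega(h,t)\le CN^2\,hF(h).
\end{equation}
From now on we assume $t>16N^2h$.

By the definition of $B$ and by \eqref{eq:ell}, for $h\le r\le t/4$,
\begin{equation}\label{eq:ind}
\omega(r,s)\le CB\,rF(r)\ \text{ if }s\in[t/4,t],\qquad
\ell(r,s)\le CB\,rF(r)\ \text{ if }s\in[t/2,t].
\end{equation}
Let $s\in[t/2,t]$ and $h\le R\le t/8$. Sum \eqref{eq:ring} over the values $r=2^jR$ smaller than $t/8$, and add \eqref{eq:out}. The series $\sum_jF(2^jR)$ is geometric, so
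\begin{equation}\label{eq:far}
\TV\bigl(\rho(s);\R\setminus J(R,s)\bigr)\le CB\,F(R).
\end{equation}

\emph{Step 3: a better bound on the displacement of the curve.} We claim that, for $s\in[t-\tau,t]$ and $h\le r\le\tau$,
\begin{equation}\label{eq:better}
\ell(r,s)\le CB\,rF(Lr)+CL\bigl(E(s-r)-E(s)\bigr).
\end{equation}
Put $s_0=s-r$ and $R=Lr$. Then $s_0\ge t/2$ and $R\le N^2h\le t/8$. The intervals $J(R,s_0)$ and $J(r,s)$ both contain $\xi(s_0)$. Let $J'$ be the $r$-neighbourhood of their union. By \eqref{eq:ind},
\[
|J'|\le CB\,RF(R).
\]

Let $s'\in[s_0,s]$. Backward cones from points outside $J'$ do not meet the curve during $[s_0,s']$, and their bases lie outside $J(R,s_0)$. Hence \eqref{eq:far} gives
\[
\int_{(-1,1)\setminus J'}|c(\rho(s'))-c(\rho(s_0))|\le Cr\TV\bigl(\rho(s_0);\R\setminus J(R,s_0)\bigr)\le CB\,rF(R).
\]

Inside $J'$ we mollify the cost at scale $1/L$. This gives $\tilde c\in C^2([0,1])$ with
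\[
|c-\tilde c|\le C/L\ \text{ on }[0,M],\qquad|\tilde c'|\le C,\qquad|\tilde c''|\le CL .
\]
By Lemma~\ref{le:bal}, for every interval $I\subset J'$,
\[
\Bigl|\int_Ic(\rho(s'))-c(\rho(s_0))\Bigr|\le\frac{C|J'|}L+Cr+CL\bigl(E(s_0)-E(s)\bigr).
\]
The first two terms on the right are at most $CB\,rF(R)$. Apply this to the two parts of $J'\cap(-1,1)$ on either side of $\xi(s_0)$. The first inequality in \eqref{eq:I} then bounds $|\xi(s')-\xi(s_0)|$ by the right-hand side of \eqref{eq:better}. The claim follows.

\emph{Step 4: averaging in time.} Since $E$ is nonincreasing, \eqref{eq:inc} and \eqref{eq:ind} give, for $r\le\tau$,
\[
\frac1\tau\int_{t-\tau}^t\bigl(E(s-r)-E(s)\bigr)ds\le\frac r\tau\bigl(E(t-2\tau)-E(t)\bigr)\le CB\,rF(\tau).
\]
We have $F(Lr)\le L^{-\eps}F(h)$ and $F(\tau)=N^{-\eps}F(h)$. So \eqref{eq:better} yields
\begin{equation}\label{eq:avg}
\frac1\tau\int_{t-\tau}^t\frac{\ell(r,s)}r\,ds\le CB\,F(h)\bigl(L^{-\eps}+LN^{-\eps}\bigr)\le CB\,F(h)N^{-\eps^2/2},\qquad h\le r\le\tau .
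\end{equation}

In the definition of $K(h,\rho(s))$, take $g=\rho(s)\one_{\R\setminus J(h,s)}$. Use \eqref{eq:ring} for the scales between $h$ and $\tau$, and \eqref{eq:far} with $R=\tau$ beyond them. This gives
\[
\omega(h,s)\le Ch\sum_{j=0}^{\log_2N}\frac{\ell(2^jh,s)}{2^jh}+CB\,hF(\tau),\qquad s\in[t-\tau,t].
\]
For each such $s$, Proposition~\ref{pr:K} gives $\omega(h,t)\le\omega(h,s)+\tau$. Averaging over $s$ and using \eqref{eq:avg}, we arrive at
\[
\omega(h,t)\le\Bigl(CB\,(1+\log_2N)N^{-\eps^2/2}+CN\Bigr)hF(h).
\]
Choose $N$ so large that the coefficient of $B$ is at most $1/2$. Together with \eqref{eq:case1}, this shows that $B\le CN^2+B/2$. Thus $B$ is bounded independently of $\theta$, and \eqref{eq:goal} follows.
\end{proof}

\section{Compactness of approximate solutions}\label{s:comp}

In this section we work in $Q=(0,T)\times(-1,1)$ and assume \eqref{eq:c}.

\begin{definition}\label{def:app}
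Let $\rho_n:Q\to[0,1]$ and $\xi_n:(0,T)\to[-1,1]$ be measurable, and put $b_n=b_{\xi_n}$. We call $(\rho_n,\xi_n)$ an \emph{approximating sequence} if the following hold.
\begin{enumerate}
\item[(A1)] $\partial_t\rho_n+\partial_x(b_nf(\rho_n)+R_n)=0$ in $Q$ with initial datum $\rho_0$, where $R_n\to0$ in $L^2(Q)$.
\item[(A2)] For every $\eta\in\E$ there is a sequence $R_n^\eta\to0$ in $L^2(Q)$ such that
\[
\iint_Q\eta(\rho_n)\varphi_t+\bigl(b_nq_\eta(\rho_n)+R^\eta_n\bigr)\varphi_x+\int_{-1}^1\eta(\rho_0)\varphi(0,\cdot)\ge0
\]
for all nonnegative $\varphi\in C_c^\infty([0,T)\times[-1,1])$. The function $\varphi$ need not vanish at the exits.
\item[(A3)] $\Phi[\rho_n(t)](\xi_n(t))\to0$ in $L^1(0,T)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:comp}
Every approximating sequence has a subsequence converging in $L^1(Q)\times L^1(0,T)$ to the restriction of a solution of \eqref{eq:H}.
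\end{proposition}

Let $\mathcal D$ be the set of $w:(-1,1)\to[0,1]$ such that $\int\eta(w)\le\int\eta(\rho_0)$ for all $\eta\in\E$. It is closed in $L^1(-1,1)$. Taking $\varphi=\varphi(t)$ in (A2), we see that $\rho_n(t)\in\mathcal D$ for a.e.\ $t$.

\begin{lemma}\label{le:cost}
For every $\delta>0$ there is $c_\delta\in C^2([0,1])$ such that $\int_{-1}^1|c(w)-c_\delta(w)|\le\delta$ for all $w\in\mathcal D$. In particular, $\I$ is continuous on $\mathcal D$ for the $L^1$ norm.
\end{lemma}

\begin{proof}
By uniform approximation and monotone convergence, the inequality defining $\mathcal D$ extends to continuous, convex, nondecreasing functions $\eta:[0,1]\to[0,+\infty]$ that vanish near $0$.

In case (i) of \eqref{eq:c}, this shows that $w\le M$, and we approximate $c$ uniformly on $[0,M]$. In case (ii), for $A>c(0)$,
\[
\int(c(w)-A)_+\le\int(c(\rho_0)-A)_+,
\]
and the right-hand side tends to $0$ as $A\to\infty$. We then approximate $\min\{c,A\}$ uniformly on $[0,1]$. The continuity of $\I$ follows from \eqref{eq:I}.
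\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:comp}]
We pass to subsequences without relabelling.

\emph{Step 1: convergence of the curves.} Let $0\le\zeta\in C_c^\infty(-1,1)$ and $\eta\in\E$. The functions $t\mapsto\int\zeta\,\eta(\rho_n)\,dx$ are uniformly bounded. By (A2), their derivatives are bounded from above by a sequence that is bounded in $L^1(0,T)$. So they are bounded in $BV(0,T)$. By (A1) and linearity, the same holds for all $\zeta\in C_c^\infty(-1,1)$ and all $\eta\in C^2([0,1])$.

Fix $x$ and $\delta>0$. By Lemma~\ref{le:cost}, the sequence $\Phi[\rho_n(\cdot)](x)$ lies within distance $\delta$, in $L^\infty(0,T)$, of a sequence bounded in $BV(0,T)$. Helly's theorem and a diagonal argument give
\[
\Phi[\rho_n(t)](x)\to\Phi_\infty(t,x)\qquad\text{for a.e.\ $t$ and all rational }x\in[-1,1].
\]
Each $\Phi_\infty(\cdot,x)$ is a uniform limit of $BV$ functions. It therefore has essential one-sided limits at every time.

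All these functions increase in $x$ with slope at least $2$. So (A3) implies that, for a.e.\ $t$,
\[
\xi_n(t)\to\xi(t):=\sup\{x\in\mathbb Q\cap[-1,1]:\Phi_\infty(t,x)<0\}.
\]
For the same reason, $\xi$ has essential one-sided limits at every time.

\emph{Step 2: convergence of the densities.} We use compensated compactness \cite{Tar,Daf}. Let $\eta\in C^2([0,1])$. By (A1) and (A2), $\partial_t\eta(\rho_n)+\partial_x(b_nq_\eta(\rho_n))$ is the sum of a locally bounded sequence of measures and a sequence tending to $0$ in $H^{-1}$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma it is compact in $H^{-1}_{\rm loc}(Q)$.

Since $b_n\to b_\xi=\pm1$ a.e., the div-curl lemma gives Tartar's commutation relation multiplied by the nonzero factor $b_\xi$. The flux is affine on no interval, so the Young measure is a Dirac mass. Thus $\rho_n\to\rho$ a.e.

The pair $(\rho,\xi)$ satisfies (A1) and (A2) with zero remainders. By Lemma~\ref{le:cost}, $\xi(t)=\I(\rho(t))$ for a.e.\ $t$.

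\emph{Step 3: continuity in time.} By (A1), we may take $\rho$ weakly continuous from $[0,T]$ into $L^2(-1,1)$, with $\rho(0)=\rho_0$.

Fix $t_0>0$ and $\delta>0$. Choose $r\le\delta$ such that $|\xi(t)-\xi(t_0-)|<\delta$ for a.e.\ $t\in(t_0-r,t_0)$. During these times, $\rho$ is a Kruzhkov solution on each side of the strip $|x-\xi(t_0-)|\le\delta$. There it is locally continuous in time with values in $L^1$ \cite{CG}. By Oleinik's inequality, $\rho(t)$ is bounded in $BV$ for $t\in(t_0-r/2,t_0)$, outside the $2\delta$-neighbourhoods of $\xi(t_0-)$ and $\pm1$. As $\delta$ is arbitrary, $\rho(t)\to\rho(t_0)$ strongly as $t\uparrow t_0$.

By (A2), the function $t\mapsto\int_{-1}^1\rho(t)^2$ is nonincreasing and at most $\int\rho_0^2$, outside a null set of times. Being left-continuous, it is nonincreasing on all of $[0,T]$. With weak continuity, this gives strong right-continuity.

Hence $\rho\in C([0,T];L^1(-1,1))$ and $\rho(t)\in\mathcal D$ for all $t$. By Lemma~\ref{le:cost}, $t\mapsto\I(\rho(t))$ is a continuous representative of $\xi$, with values in $(-1,1)$.

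\emph{Step 4: the exits.} Let $\hat\rho$ be the maximum point of $f$. Near $x=1$, $\rho$ is a Kruzhkov solution, so it has a strong trace $\gamma(t)$ at $x=1$ \cite{Vas}. Concentrating $\varphi$ at $x=1$ in (A2) gives $q_\eta(\gamma)\ge0$ for all $\eta\in\E$. Choosing $\eta$ zero on $[0,\hat\rho]$ and strictly convex beyond $\hat\rho$, we obtain $\gamma\le\hat\rho$.

On $\{x>1\}$, solve $\rho_t+f(\rho)_x=0$ with zero initial datum and boundary datum $\gamma$, in the sense of \cite{BLN,Otto}. The solution takes values in $[0,\hat\rho]$, where $f$ is increasing, so its trace equals $\gamma$. The extended function is therefore a Kruzhkov solution across $x=1$. We proceed symmetrically at $x=-1$. The result is an admissible solution on $\R$, and $(\rho,\xi)$ solves \eqref{eq:H}.
\end{proof}

\section{Convergence of approximations: examples}\label{s:ex}

To prove Theorem~\ref{th:lim}, it suffices to verify Definition~\ref{def:app} in each case. Theorem~\ref{th:exist} follows from case (a).

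\subsection{The time-splitting scheme}

Let $t_j=jT/n$. We define $\rho_n$ inductively as the step solution with $\xi_n=\I(\rho_n(t_j))$ on $[t_j,t_{j+1})$. By \eqref{eq:ent}, the restriction of $\rho_n(t)$ to $(-1,1)$ belongs to $\mathcal D$ for all $t$. So the scheme is well defined. Condition (A1) holds with $R_n=0$.

For (A2), take first $\eta\in\E$ that is zero on $[0,\hat\rho]$ and positive beyond $\hat\rho$. Then $q_\eta\le0$. Test \eqref{eq:ent} with a nondecreasing function of $x$ that is zero for $x\le1$ and positive for $x>1$. This shows that $\rho_n\le\hat\rho$ on $\{x>1\}$, and the same holds on $\{x<-1\}$.

Consequently $q_\eta(\rho_n)\ge0$ on $\{|x|>1\}$ for every $\eta\in\E$. Now test \eqref{eq:ent} with $\varphi$ multiplied by a cutoff that equals $1$ on $[-1,1]$ and drops to $0$ just outside. The derivative of the cutoff contributes a nonpositive term. In the limit we obtain (A2) with $R_n^\eta=0$.

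For $t\in[t_j,t_{j+1})$, Lemmas~\ref{le:bal} and~\ref{le:cost} give
\[
\bigl|\Phi[\rho_n(t)](\xi_n(t))\bigr|\le2\delta+C_\delta\bigl(T/n+E_n(t_j)-E_n(t_{j+1})\bigr),
\]
where $E_n=\frac12\int_\R\rho_n^2$. The integral over $(0,T)$ is at most $2\delta T+C_\delta(T+1)T/n$. This proves (A3).

\subsection{Vanishing viscosity}

Here (A3) holds exactly. Let $\eta\in\E$, and set $P_\eta(\rho)=\int_0^\rho f\eta''=f\eta'-q_\eta\ge0$. Multiply \eqref{eq:visc} by $\eta'(\rho_n)\varphi$, which vanishes at $x=\pm1$. Integrating by parts on each side of $\xi_n(t)$, we find
\begin{multline*}
\iint_Q\eta(\rho_n)\varphi_t+\bigl(b_nq_\eta(\rho_n)-\nu_n\partial_x\eta(\rho_n)\bigr)\varphi_x+\int_{-1}^1\eta(\rho_0)\varphi(0,\cdot)\\
=\nu_n\iint_Q\eta''(\rho_n)|\partial_x\rho_n|^2\varphi+2\int_0^T\bigl(P_\eta(\rho_n)\varphi\bigr)(t,\xi_n(t))\,dt\ \ge0 .
\end{multline*}
The choice $\eta=\rho^2/2$, $\varphi=\varphi(t)$ gives $\nu_n\iint_Q|\partial_x\rho_n|^2\le1$. So (A1) and (A2) hold with $R_n=-\nu_n\partial_x\rho_n$ and $R_n^\eta=-\nu_n\partial_x\eta(\rho_n)$.

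\subsection{The regularized eikonal equation}

The dissipation identity used below is in the spirit of those found for the hyperbolic Keller--Segel model \cite{DP} and for nonlocal traffic models \cite{BS}.

We may assume $\beta_n\le1$. We drop the index $n$ from $\rho$ and $\phi$, and set
\[
g(\rho)=\rho(1-\rho)^2,\qquad c_n(\rho)=\frac1{1-\rho+\beta_n}\ge\frac12,\qquad\psi=-\phi_x .
\]
Then $f=gc$, and \eqref{eq:DMPW} becomes
\begin{equation}\label{eq:psi}
\rho_t+(g(\rho)\psi)_x=0,\qquad\alpha_n\psi_x=c_n(\rho)^2-\psi^2,\qquad\int_{-1}^1\psi\,dx=0 .
\end{equation}
By \cite{DMPW}, there is an entropy solution with $0\le\rho\le1$ and $\psi(t,\cdot)$ Lipschitz. We use the standard one-sided form of its entropy and boundary conditions: for $k\in[0,1]$ and $\varphi$ as in (A2),
\begin{equation}\label{eq:semi}
\iint_Q(\rho-k)_+\varphi_t+\one_{\rho>k}\bigl[(g(\rho)-g(k))\psi\varphi_x-g(k)\psi_x\varphi\bigr]+\int_{-1}^1(\rho_0-k)_+\varphi(0,\cdot)\ge0 .
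\end{equation}
The function $\psi(t,\cdot)$ has mean zero and is strictly increasing near each of its zeros. It therefore has exactly one zero $\xi_n(t)\in(-1,1)$, and $\sign\psi=b_n$.

Define
\[
G_k=b_n\bigl(|\psi|-c_n(k)\bigr)_+,\qquad
\Delta_k=\one_{\rho>k}\psi_x-\partial_xG_k=\bigl(\one_{\rho>k}-\one_{|\psi|>c_n(k)}\bigr)\psi_x .
\]
By \eqref{eq:psi}, $\Delta_k\ge0$. Moreover $\Delta_k=|\psi_x|$ when $c_n(k)$ lies strictly between $|\psi|$ and $c_n(\rho)$. We have $G_k\ge0$ at $x=1$ and $G_k\le0$ at $x=-1$. So an integration by parts in \eqref{eq:semi} gives
\begin{equation}\label{eq:diss}
\iint_Q(\rho-k)_+\varphi_t+F_k\varphi_x+\int_{-1}^1(\rho_0-k)_+\varphi(0,\cdot)\ge g(k)\iint_Q\Delta_k\varphi,
\end{equation}
where $F_k=\one_{\rho>k}(g(\rho)-g(k))\psi+g(k)G_k$.

Take $\varphi=\varphi(t)$. The choice $k=M$ shows that $\rho\le M$. Solving the equation for $\psi$ outwards from $\xi_n(t)$ then gives $|\psi|\le c_n(M)\le c(M)$. For general $k$ we get $g(k)\iint_Q\Delta_k\le2$.

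Let $\varrho=c_n^{-1}(\max\{|\psi|,c_n(0)\})\in[0,M]$, and let $P$ be a primitive of $g$. By \eqref{eq:psi},
\[
\alpha_n|\psi_x|\ge\tfrac12\bigl|c_n(\rho)-|\psi|\bigr|\ge\tfrac12|c_n(\rho)-c_n(\varrho)| .
\]
Integrating the bound on $\Delta_k$ over $k\in(0,M)$, we obtain
\[
\iint_Q|c_n(\rho)-c_n(\varrho)|\,|P(\rho)-P(\varrho)|\le4\alpha_n .
\]
Since $c_n'\ge1/4$ and $P$ is strictly increasing, $\rho-\varrho\to0$ in measure.

Where $|\psi|<c_n(0)$, we have $\alpha_n\psi_x\ge\frac12(c_n(0)-|\psi|)$. The integral of $\one_{|\psi|<c_n(0)}\psi_x$ over $(-1,1)$ is at most $2c_n(0)\le2$. Hence
\[
\int_{-1}^1\bigl(c_n(\varrho)-|\psi|\bigr)\,dx=\int_{-1}^1\bigl(c_n(0)-|\psi|\bigr)_+dx\le4\alpha_n .
\]
All the functions involved are uniformly bounded, and $c_n\to c$ uniformly on $[0,M]$. We conclude that
\begin{equation}\label{eq:relax}
\psi-b_nc(\rho)\to0\qquad\text{in }L^2(Q).
\end{equation}

It remains to check Definition~\ref{def:app}. Since $f=gc$, \eqref{eq:relax} gives (A1). Since $\psi$ has mean zero,
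\[
\Phi[\rho(t)](\xi_n(t))=\int_{-1}^1\bigl(\psi-b_nc(\rho)\bigr)dx,
\]
so \eqref{eq:relax} also gives (A3).

Finally, if we replace $\psi$ by $b_nc(\rho)$ and $c_n$ by $c$ in $F_k$, we get
\[
b_n\one_{\rho>k}\bigl[(g(\rho)-g(k))c(\rho)+g(k)(c(\rho)-c(k))\bigr]=b_n\one_{\rho>k}\bigl(f(\rho)-f(k)\bigr).
\]
By \eqref{eq:relax}, the error tends to $0$ in $L^2(Q)$, uniformly in $k\in[0,M]$. For $k\ge M$, both fluxes vanish. Integrating \eqref{eq:diss} against $\eta''(k)\,dk$ yields (A2). This completes the proof of Theorem~\ref{th:lim}. \qed

\end{document}
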